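\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mpc}{\textsf{MPC}}
\newcommand{\congested}{\textsf{CONGESTED-CLIQUE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pal}{\mathcal{P}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Massively Parallel Coloring of Sparse Graphs\\ with the Optimal Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of arboricity $\lambda$ can be colored with $2\lambda$ colors, and may need that many.
We show that this bound can be reached in a constant number of rounds of Massively Parallel
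Computation (\mpc). Below, the input has $n$ vertices and $m$ edges.

\paragraph{Exactly $2\lambda$ Colors}
We prove that if every vertex samples $O(\log^3 n)$ of the $2\lambda$ colors, then with high
probability the graph has a proper coloring that uses only sampled colors. Up to logarithmic
factors, this contains the $(\Delta+1)$ palette sparsification theorem of Assadi, Chen, and
Khanna [SODA'19] as a special case. It yields an $O(1)$-round $2\lambda$-coloring algorithm with
$\widetilde O(n)$ memory per machine, a single-pass semi-streaming algorithm, and a non-uniform
deterministic $O(1)$-round algorithm. These algorithms use exponential local computation.

\paragraph{Deterministic Coloring with Optimal Memory}
For every constant $\eps>0$, we give a deterministic $O(1)$-round algorithm for
$(2+\eps)\lambda$-coloring with $O(n)$ local memory, $O(n+m)$ global memory, and polynomial
local computation. It also runs in \congested, for every $\lambda$. The previous deterministic
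algorithms, by Fischer, Giliberti, and Grunau [SPAA'23], use $O(\lambda)$ colors and need either
$O(\log\lambda)$ rounds or $n\cdot\poly(\lambda)$ global memory.
\end{abstract}

\section{Introduction}

Vertex coloring is a basic symmetry breaking problem, and its usual target is $\Delta+1$ colors,
where $\Delta$ is the maximum degree. On a sparse graph with a few large hubs, this target is far
too generous. A better one is given by the \emph{arboricity} $\lambda$, the least number of
forests that cover the edges. Every subgraph has a vertex of degree below $2\lambda$, so a
sequential greedy algorithm needs only $2\lambda$ colors. The clique $K_{2\lambda}$ shows that
this is tight.

The two greedy bounds behave differently in parallel. For $\Delta+1$ colors, any order of the
vertices works. For $2\lambda$ colors, the order must be found by repeatedly removing low-degree
vertices, and each removal depends on exact degree counts. We ask whether $2\lambda$ colors can
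nevertheless be reached in constant time, and how close an efficient deterministic algorithm can
get.

\paragraph{The \mpc\ Model}
In \mpc~\cite{KSV10}, the edges are spread over machines that work in synchronous rounds. A
machine may compute arbitrarily on its data. What it stores between rounds, sends, and receives
is bounded by its \emph{local memory}. The sum of all local memories is the \emph{global memory}.
We measure both in words of $O(\log n)$ bits. Local memory is \emph{linear} if it is $O(n)$ and
\emph{near-linear} if it is $\widetilde O(n)=n\cdot\poly(\log n)$. By Lenzen's
routing~\cite{Len13}, an algorithm with linear local memory and $O(n)$ machines also runs in
\congested, with constant overhead.

\paragraph{Arboricity Coloring}
The $(\Delta+1)$-coloring problem takes $O(1)$ rounds, both with
randomization~\cite{ACK19,CFG19} and without~\cite{CDP20}. Less is known in terms of $\lambda$.

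\textbf{Randomized coloring.} Ghaffari and Sayyadi~\cite{GS19} obtain $O(\lambda)$ colors in
$O(1)$ rounds. Bera, Chakrabarti, and Ghosh~\cite{BCG20} obtain $\kappa+o(\kappa)$ colors in
$O(1)$ rounds with near-linear memory, where $\kappa\le 2\lambda-1$ is the degeneracy. In the
worst case this is $(2+o(1))\lambda$. They also show that the lower-order term cannot be dropped:
a one-pass streaming algorithm for $\kappa+1$ colors needs $\Omega(n^2)$ bits.

\textbf{Deterministic coloring.} Barenboim and Khazanov~\cite{BK18} obtain $O(\lambda)$ colors
in $O(\lambda^\eps)$ rounds. Fischer, Giliberti, and Grunau~\cite{FGG23} improve this to
$O(\log\lambda)$ rounds with linear global memory, and to $O(1)$ rounds with
$n\cdot\poly(\lambda)$ global memory. The latter algorithm runs in \congested\ only when
$\lambda$ is at most a small power of $n$. For recent work with strongly sublinear local memory,
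see~\cite{GG25,MPS26}.

\subsection{Deterministic Algorithms and Derandomization}

The standard way to derandomize in \mpc\ is to search for a short random seed by the method of
conditional expectations~\cite{CPS20,CDP20}. This requires an objective that is a sum of locally
computable terms. For arboricity coloring, the natural objective counts out-neighbors in an
orientation of small outdegree, and that orientation is not known. The algorithm of~\cite{FGG23}
therefore tests $\poly(\lambda)$ seeds side by side, which accounts for its global memory. It
also spends a fresh palette on the vertices where the chosen seed fails, which costs a constant
factor in the number of colors. We avoid both losses.

\subsection{Our Contribution}

Write $e(X)$ for the number of edges inside a vertex set $X$.

\begin{definition}
For an integer $k\ge1$, a graph is \emph{$k$-sparse} if $2e(X)\le k(|X|-1)$ for every nonempty
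vertex set $X$.
\end{definition}

A graph of arboricity $\lambda$ is $2\lambda$-sparse. Every graph is also $(\Delta+1)$-sparse:
use $2e(X)\le|X|(|X|-1)$ when $|X|\le\Delta+1$, and $2e(X)\le\Delta|X|$ otherwise.

\paragraph{Exactly $2\lambda$ Colors}
Our main result is a palette sparsification theorem for this class.

\begin{theorem}\label{thm:palette}
There is an absolute constant $C$ with the following property. Let $G$ be a $k$-sparse graph on
$n\ge2$ vertices, in which every vertex has a palette of $k$ colors. Suppose that every vertex
keeps each of its colors independently with probability $p\ge\min\{1,C\log^3 n/k\}$. Then, with
probability at least $1-1/n$, the graph has a proper coloring in which every vertex receives a
color that it kept.
\end{theorem}

The hypothesis cannot be relaxed to the one that suffices for greedy coloring, namely that all
subgraphs have average degree below $k$. The graph $K_{k+1}$ minus an edge satisfies that
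condition. In any $k$-coloring its two non-adjacent vertices share a color, and their samples
are likely to intersect only when $p=\Omega(1/\sqrt k)$.

\begin{theorem}\label{thm:exact}
A coloring with at most $2\lambda$ colors can be computed, without knowledge of $\lambda$,
\begin{enumerate}
\item with probability $1-O(1/n)$, in $O(1)$ \mpc\ rounds with $\widetilde O(n)$ local and
$\widetilde O(n+m)$ global memory;
\item with probability $1-O(1/n)$, in one pass over a stream of edges with $\widetilde O(n)$
memory;
\item by a non-uniform deterministic algorithm, in $O(1)$ \mpc\ rounds with $\widetilde O(n)$
local and $\poly(n)$ global memory.
\end{enumerate}
\end{theorem}

\paragraph{Deterministic Coloring with Optimal Memory}
If we allow $\eps\lambda$ additional colors, all other resources become optimal at once.

\begin{theorem}\label{thm:det}
For every constant $\eps>0$, there is a deterministic $O(1)$-round algorithm that computes a
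coloring with at most $(2+\eps)\lambda$ colors. It uses $O(n)$ local memory, $O(n+m)$ global
memory, and polynomial local computation, and it need not know $\lambda$. It also solves list
coloring with palettes of size at least $(2+\eps)\lambda$, with global memory linear in the
input size. Both versions run in $O(1)$ rounds of \congested.
\end{theorem}

The main ingredient is an algorithm for orientations. Let
$\rho=\max_{X\neq\emptyset}\lceil e(X)/|X|\rceil$. This is the smallest possible maximum
outdegree of an orientation~\cite{Hak65}, and $m/n\le\rho\le\lambda$.

\begin{theorem}\label{thm:orient}
For every constant $\eps>0$, an orientation of maximum outdegree at most $(1+\eps)\rho$ can be
computed deterministically in $O(1)$ rounds, with the resources of Theorem~\ref{thm:det}.
\end{theorem}

\paragraph{What Remains Open}
The algorithms of Theorem~\ref{thm:exact} finish by exhaustive search on one machine. We do not
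know how to combine their exact color bound with the efficiency of Theorem~\ref{thm:det}. We
also make no progress on the sublinear-memory questions of~\cite{FGG23} concerning maximal
independent set and maximal matching.

\subsection{Comparison with the State-of-the-Art}

\paragraph{Palette Sparsification}
The $(\Delta+1)$ theorem of Assadi, Chen, and Khanna~\cite{ACK19} needs only $O(\log n)$ samples
per vertex. Its proof splits the graph into locally sparse vertices and almost-cliques. Alon and
Assadi~\cite{AA20} prove variants for other palettes. Ashvinkumar and Kenney~\cite{AK24} derive
the $(\Delta+1)$ theorem from the spread lemma of Frankston, Kahn, Narayanan, and
Park~\cite{FKNP21}, and we use that lemma in the same way. Assadi and Yazdanyar~\cite{AY25}
observe that, in a random order, few vertices are left with few free colors.

Here we cannot use a uniformly random order. Instead, every vertex demands a random number of
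free colors, and we prove that some order meets all demands. The proof is a union bound over the
vertex sets on which the peeling process could get stuck. To count these sets, we bound their VC
dimension with Karger's tree-packing argument for small cuts~\cite{Kar00}. No decomposition into
almost-cliques is needed.

\paragraph{Deterministic Algorithms}
Known parallel orientation algorithms rely on random sampling or random partitions of the
edges~\cite{GLM19,GG25}. We first shrink the edge set deterministically, using vertex
partitioning as in~\cite{CLM18} and local sparsifiers~\cite{BSS12,CHS16}. This frees enough
memory to try a small family of partitions. For coloring, we hash vertices and colors into bins,
as in~\cite{CFG19,CDP20}.

Both steps fail on a few vertices. In each case we repair the failures with a transition that
fades out over a constant number of hops, an idea related to Baker's shifting
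technique~\cite{Bak94}. This repair is what keeps the loss at a factor $1+\eps$.

\section{Preliminaries}

\paragraph{Notation}
The input is a simple graph $G=(V,E)$ with $V=[n]$. We write $\deg_X(v)$ for the number of
neighbors of $v$ in $X$, and $a^+=\max\{a,0\}$. For a function $f$ on vertices, $f(X)$ is its
sum over $X$. Logarithms are in base two, and colors are $O(\log n)$-bit strings.

\paragraph{Primitives}
Sorting and prefix sums take $O(1)$ deterministic rounds~\cite{GSZ11}. Hence we may keep each
adjacency list on one machine, broadcast $O(n)$ words, and run many jobs of size $O(n)$ in
parallel with global memory linear in their total size.

\paragraph{Derandomization Framework}
For constant $s$, an $s$-wise independent hash function on a domain of size $\poly(n)$, whose
range has size a power of two, is described by $O(\log n)$ bits. Fixing $\log n$ bits of a seed
at a time gives the following standard tool.

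\begin{lemma}[\cite{CPS20,CDP20}]\label{lem:condexp}
Suppose that each machine can compute an integer cost in $[0,\poly(n)]$ from its data and a
shared seed of $O(\log n)$ bits. Then a seed whose total cost is at most the expected total cost
can be found deterministically in $O(1)$ rounds.
\end{lemma}

\begin{lemma}[\cite{BR94}]\label{lem:tail}
Let $s\ge4$ be even, and let $Y$ be a sum of $s$-wise independent variables in $[0,1]$ with mean
$\mu$. Then $\Pr[|Y-\mu|\ge A]\le 8\big((s\mu+s^2)/A^2\big)^{s/2}$ for every $A>0$.
\end{lemma}

\paragraph{Spread Distributions}
A random subset $A$ of a finite set $\Omega$ is \emph{$\xi$-spread} if
$\Pr[S\subseteq A]\le\xi^{|S|}$ for all $S\subseteq\Omega$. The next result is due
to~\cite{FKNP21}; see also~\cite{PP24}. The dependence on $\delta$ is from~\cite{Bel23}.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C_0$ with the following property. Let $A$ be $\xi$-spread with
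$|A|\le r$, and let $0<\delta\le1/2$. Keep each element of $\Omega$ independently with
probability $p\ge\min\{1,C_0\xi\log(r/\delta)\}$. Then, with probability at least $1-\delta$,
the kept elements contain a set in the support of $A$.
\end{lemma}

\section{Coloring with Exactly $2\lambda$ Colors}\label{sec:exact}

Throughout this section, $G$ is $k$-sparse. We first count the vertex sets that are hard to
peel. We then build a spread distribution on colorings, and finally derive the algorithms.

\subsection{Counting Sets of Small Deficiency}

For $X\subseteq V$, define
\[
 \phi(X)=k|X|-2e(X)=\sum_{v\in X}\big(k-\deg_X(v)\big),
 \qquad
 \df(X)=\sum_{v\in X}\big(k-\deg_X(v)\big)^+ .
\]
We call $\df(X)$ the \emph{deficiency} of $X$. The function $\phi$ is submodular, because $e$ is
supermodular. We have $\phi(\emptyset)=0$, and $k$-sparsity gives
\begin{equation}\label{eq:basic}
 k\le\phi(X)\le\df(X)\qquad\text{for all nonempty }X .
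\end{equation}
Since $\phi\ge0$, a set of small deficiency also has little degree in excess of $k$:
\begin{equation}\label{eq:surplus}
 \sum_{v\in X}\big(\deg_X(v)-k\big)^+=\df(X)-\phi(X)\le\df(X).
\end{equation}

There may be exponentially many sets with $\phi(X)=k$; the subtrees of a tree are an example for
$k=2$. Sets of small deficiency are much rarer.

\begin{lemma}\label{lem:count}
For every integer $j\ge1$, at most $(n+1)^{100j}$ sets $X\subseteq V$ satisfy $\df(X)\le jk$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of these sets. By the Sauer--Shelah lemma~\cite{Sau72}, it
suffices to show that $\mathcal F$ shatters no set $T$ of size $100j$. Suppose that it does. For
each $I\subseteq T$, fix $X_I\in\mathcal F$ with $X_I\cap T=I$. Put $W=X_T$ and $Y_I=X_I\cap W$.
Then $T\subseteq W$ and $Y_I\cap T=I$.

Form a multigraph $H$ from $G[W]$ by adding a root, joined to each $v\in W$ by
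$(k-\deg_W(v))^+$ parallel edges. A vertex $v\in W$ has degree $k+(\deg_W(v)-k)^+$ in $H$. So
the number of edges of $H$ that leave a set $Y\subseteq W$ is
\[
 \partial(Y)=\phi(Y)+\sum_{v\in Y}\big(\deg_W(v)-k\big)^+ .
\]
By~\eqref{eq:basic}, $H$ is $k$-edge-connected. By submodularity and $\phi\ge0$, we have
$\phi(Y_I)\le\phi(X_I)+\phi(W)\le2jk$. Together with~\eqref{eq:surplus}, this gives
$\partial(Y_I)\le3jk$ for every $I$.

Double all edges of $H$. The result is $2k$-edge-connected, so it contains $k$ edge-disjoint
spanning trees~\cite{NW61,Tut61}. Each $Y_I$ is left by at most $6jk$ edges, so at least half of
these trees have at most $12j$ edges leaving $Y_I$. By averaging, a single tree has this
property for at least $2^{|T|-1}$ of the sets $I$.

Associate with each edge of this tree the set of vertices of $T$ that it separates from the
root. These sets form a laminar family, so at most $2|T|$ of them are distinct. A vertex lies in
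$Y_I$ exactly when its tree path to the root has an odd number of edges with exactly one
endpoint in $Y_I$. Hence each of the $2^{|T|-1}$ sets $I$ is the symmetric difference of at most
$12j$ members of the laminar family. It follows that
\[
 2^{100j-1}\le\sum_{i\le12j}\binom{200j}{i}\le\Big(\frac{200e}{12}\Big)^{12j}<2^{72j},
\]
a contradiction.
\end{proof}

\subsection{Random Demands and Spread Colorings}

Put $\alpha=200\ln(n+1)+2$. Assume that $k\ge\alpha$, and let $M=\lfloor k/\alpha\rfloor$. Every
vertex $v$ draws a \emph{demand} $\sigma_v$ independently and uniformly from $[M]$.

\begin{lemma}\label{lem:order}
With probability at least $1/2$, there is an order of $V$ in which every vertex $v$ has at most
$k-\sigma_v$ earlier neighbors.
\end{lemma}

\begin{proof}
Call a nonempty set $X$ \emph{stuck} if $\sigma_v>k-\deg_X(v)$ for all $v\in X$. If no set is
stuck, we can build the order from the back, by repeatedly removing from the remaining set $X$ a
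vertex with $\deg_X(v)\le k-\sigma_v$.

A fixed set $X$ is stuck with probability
\[
 \prod_{v\in X}\Big(1-\frac{(k-\deg_X(v))^+}{M}\Big)^+\le e^{-\df(X)/M}\le e^{-\alpha\,\df(X)/k}.
\]
By~\eqref{eq:basic}, every nonempty set satisfies $jk\le\df(X)<(j+1)k$ for some $j\ge1$. By
Lemma~\ref{lem:count}, the probability that some set is stuck is at most
\[
 \sum_{j\ge1}(n+1)^{100(j+1)}e^{-\alpha j}\le\sum_{j\ge1}e^{-2j}<\frac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
If $k<\alpha$, then $p=1$ for large enough $C$. By~\eqref{eq:basic}, every subgraph has a vertex
of degree below $k$, so greedy coloring succeeds. Assume now that $k\ge\alpha$.

Draw the demands conditioned on the event of Lemma~\ref{lem:order}, and fix an order as in that
lemma. Color the vertices in this order. Each vertex picks a uniformly random color of its
palette that no earlier neighbor has. View the resulting proper coloring as a set $A$ of $n$
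vertex--color pairs.

Let $S$ be a nonempty set of such pairs. If two of them share a vertex, then
$\Pr[S\subseteq A]=0$. Otherwise, let $U$ be the set of vertices in $S$. Whatever happened
before its turn, $v$ has at least $\sigma_v$ colors to choose from. So, given the demands,
$S\subseteq A$ holds with probability at most $\prod_{v\in U}1/\sigma_v$. Removing the
conditioning costs a factor of at most two, and the unconditioned demands are independent. Thus
\[
 \Pr[S\subseteq A]\le2\prod_{v\in U}\E[1/\sigma_v]\le\Big(\frac{2(1+\ln M)}{M}\Big)^{|S|}.
\]
Therefore $A$ is $\xi$-spread with $\xi=O(\log n\cdot\log k/k)$. We may assume that $k\le n$.
Indeed, if $k>n$, then each vertex keeps each of its $k$ colors with probability $p$, at most
$n-1$ of them are blocked, and for $k\ge2n$ greedy coloring fails with probability at most
$n(1-p)^{k/2}\le1/n$; for $n<k<2n$ we still have $\log k=O(\log n)$. Lemma~\ref{lem:spread} with
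$r=n$ and $\delta=1/n$ completes the proof.
\end{proof}

\subsection{\mpc\ Simulation and Derandomization}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\beta=C\log^3n$. For each scale $i=0,\dots,\lceil\log n\rceil$, every vertex $v$ samples a
list $S_i(v)\subseteq[2^i]$, including each color with probability $p_i=\min\{1,2\beta/2^i\}$.
By a Chernoff bound, all lists have size at most $4\beta$ with probability $1-O(1/n)$. The
algorithm gives up otherwise.

An edge $\{u,v\}$ is a \emph{conflict} at scale $i$ if $S_i(u)\cap S_i(v)\neq\emptyset$. We
discard every scale with more than $16\beta^2n$ conflicts. One machine collects the lists and
the conflicts of the other scales. It searches these scales for a coloring from the lists that
is proper on the conflicts and has the smallest maximum color. Such a coloring is proper on $G$,
because the endpoints of every other edge have disjoint lists.

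Let $k$ be the least integer for which $G$ is $k$-sparse, so that $k\le\min\{2\lambda,n\}$.
Consider the scale with $2^{i-1}<k\le2^i$. Since $p_i\ge\min\{1,\beta/k\}$,
Theorem~\ref{thm:palette} with the palette $[k]$ shows that a coloring with maximum color at
most $k$ exists, with probability $1-1/n$.

It remains to see that this scale is not discarded. Fix an order in which every vertex has fewer
than $k$ earlier neighbors. Given a list $S_i(v)$ of size at most $4\beta$, the earlier
neighbors of $v$ conflict with it independently, each with probability at most $4\beta p_i$.
The expected number of such conflicts is at most $8\beta^2$. By a Chernoff bound and a union
bound, every vertex has at most $16\beta^2$ of them, with probability $1-O(1/n)$.

For item~1, one machine samples and broadcasts the lists. The machines then count the conflicts
at each scale and forward those of the surviving scales. For item~2, we sample the lists before
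the pass and store the conflicts of each scale until it is discarded.

For item~3, note that for large $n$ a random choice of all lists succeeds on any fixed graph with
probability at least $1/2$. There are fewer than $2^{n^2}$ graphs on $[n]$. By a union bound,
there is a fixed sequence of $n^2$ choices that contains a successful one for every graph. As
in~\cite{CDP21}, we hard-wire these choices, each into its own group of machines. We copy the
input to all groups in $O(1)$ rounds, and return the best coloring found.
\end{proof}

\section{Deterministic Low-Outdegree Orientation}\label{sec:orient}

This section proves Theorem~\ref{thm:orient}. We first find an orientation in which few vertices
are overloaded. We then recurse on a small set around these vertices and blend the two
orientations. Every step uses global memory linear in the size of its input.

Intermediate graphs carry positive integer edge weights, and $e(X)$ then denotes total weight.
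An orientation $x$ divides the weight of each edge into two integer parts, one for each
endpoint. The \emph{load} $x(v)$ is the total weight given to $v$. In an unweighted graph, this
is the outdegree. For an integer $\tau\ge0$, put
\[
 \exc_\tau(x)=\sum_v(x(v)-\tau)^+,\qquad \Phi_H(\tau)=\max_{X\subseteq V(H)}\big(e_H(X)-\tau|X|\big).
\]
Every orientation of $H$ satisfies $x(X)\ge e_H(X)$, and hence $\exc_\tau(x)\ge\Phi_H(\tau)$.
For every subgraph $H$ of $G$, we have $\Phi_H(\rho)=0$.

\subsection{Compressing a Graph}

We start with a classical path-reversal argument~\cite{Hak65,BIM17}.

\begin{lemma}\label{lem:balanced}
Given a weighted graph of total weight $\poly(n)$ and integers $0\le y(v)\le\poly(n)$, one can
compute in polynomial time an orientation $x$ such that, for all integers $\tau\ge0$,
\[
 \sum_v\big(x(v)-y(v)-\tau\big)^+=\max_X\big(e(X)-y(X)-\tau|X|\big).
\]
\end{lemma}

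\begin{proof}
View each unit of weight as an arc leaving the vertex that owns it, and let $z=x-y$. While there
is a directed path from some $u$ to some $v$ with $z(u)\ge z(v)+2$, reverse it. Each reversal
decreases $\sum_vz(v)^2$.

At the end, let $X$ be the set of vertices reachable from those with $z>\tau$. Then $z\ge\tau$
on $X$, and $x(X)=e(X)$ because no arc leaves $X$. So the left side equals $e(X)-y(X)-\tau|X|$.
It is at least the corresponding value for any other set $X'$, since $x(X')\ge e(X')$.
\end{proof}

De Carli Silva, Harvey, and Sato~\cite{CHS16}, extending~\cite{BSS12}, prove the following.
Given $0<\eta<1$ and positive semidefinite $N\times N$ matrices $A_i$ with sum $A$, a
deterministic polynomial-time algorithm finds coefficients $s_i\ge0$, of which $O(N/\eta^2)$ are
nonzero, such that $(1-\eta)A\preceq\sum_is_iA_i\preceq A$.

\begin{lemma}\label{lem:sparsifier}
Let $K\ge2$, and let $B$ be a weighted graph with at most $N$ vertices and total weight $w$. One
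can compute a reweighted subgraph $B'$ with $O(NK^3)$ edges, in which no weighted degree is
larger than in $B$, and such that $|e_B(X)-e_{B'}(X)|=O(w/K)$ for all $X$.
\end{lemma}

\begin{proof}
If $w\le NK^3$, take $B'=B$. Otherwise, apply the above result with $\eta=1/K$. For an edge
$\{u,v\}$ of weight $c$, use the block-diagonal matrix with blocks
$c(\chi_u+\chi_v)(\chi_u+\chi_v)^{\top}$ and $c(\chi_u\chi_u^{\top}+\chi_v\chi_v^{\top})$, where
$\chi_u$ is the unit vector of $u$.

The second block shows that all degrees are preserved up to a factor in $[1-\eta,1]$. On the
indicator vector of $X$, the two summed blocks evaluate to $\deg(X)+2e(X)$ and $\deg(X)$. Hence
$e(X)$ changes by $O(w/K)$. Rounding the weights down to integers loses a further
$O(NK^2)=O(w/K)$.
\end{proof}

This is the only step whose scratch space may exceed $O(n)$ words. If scratch space is also to
be bounded, $B'$ can be found by exhaustive search instead.

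To \emph{compress} a graph $H$ of total weight $w$, we split its edges into pieces $B_i$ that
each fit on a machine, and replace each $B_i$ by $B_i'$. Call the result $H'$. Its total weight
is at most $w$.

\begin{lemma}\label{lem:lift}
For all $\tau$, we have $\Phi_{H'}(\tau)\le\Phi_H(\tau)+O(w/K)$. Any orientation $x'$ of $H'$
can be lifted in $O(1)$ rounds to an orientation $x$ of $H$ with
$\exc_\tau(x)\le\exc_\tau(x')+O(w/K)$ for all $\tau$.
\end{lemma}

\begin{proof}
The first claim follows by summing Lemma~\ref{lem:sparsifier} over the pieces. For the second,
let $w_i$ be the weight of $B_i$, and let $y_i$ be the loads that $x'$ induces on $B_i'$. Then
$y_i(X)\ge e_{B_i'}(X)\ge e_{B_i}(X)-O(w_i/K)$ for all $X$. Lemma~\ref{lem:balanced} gives an
orientation $x_i$ of $B_i$ with $\sum_v(x_i(v)-y_i(v))^+=O(w_i/K)$. Let $x$ be the union of the
$x_i$.
\end{proof}

\begin{lemma}[Graphs with Few Vertices]\label{lem:few}
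Let $R$ be a constant, and let $K$ exceed a sufficiently large constant. Let $H$ have total
weight $w$, at most $N$ vertices, and at most $NK^R$ edges, where $NK^5=O(n)$. In $O(1)$ rounds,
one can compute an orientation $x$ with $\exc_\tau(x)\le\Phi_H(\tau)+O(w/K)$ for all $\tau$.
\end{lemma}

\begin{proof}
While there are more than $NK^5$ edges, compress with pieces of about $NK^5$ edges. Each piece
shrinks to $O(NK^3)$ edges, so the number of edges drops by a factor of at least $K$. After at
most $R$ steps, the graph fits on one machine. Apply Lemma~\ref{lem:balanced} with $y=0$, and
lift the result back by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Orienting Most of the Graph}

Put $\Lambda=m/n$ and $K=\Lambda^{1/20}$. We may assume that $K$ exceeds any constant depending
on $\eps$, since otherwise $G$ fits on one machine.

\begin{lemma}\label{lem:bulk}
In $O(1)$ rounds, one can compute an orientation $x$ of $G$ and an integer $1\le t\le\rho$ with
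$\exc_t(x)=O(tn/K)$.
\end{lemma}

\begin{proof}
Let $q\in[K^5,2K^5)$ be a power of two. Note that $q^2\le\Lambda\le n$.

\emph{Classes.} We assign each vertex to a \emph{class}, which is a point of the plane
$\mathbb F_q^2$. Write each vertex as a pair $(a,b)$ with $a\in[\lceil n/q^2\rceil]$ and
$b\in\mathbb F_q^2$. Its class is $b+g(a)$, for a pairwise independent function $g$. Every class
then has at most $2n/q^2$ vertices, and two vertices share a class with probability at most
$1/q^2$.

Call $v$ \emph{light} if $\deg(v)\le\Lambda K$. At most $2n/K$ vertices are not light. Let
$\deg_c(v)$ count the neighbors of $v$ in class $c$. We have
$\E\sum_c\deg_c(v)^2\le\deg(v)+\deg(v)^2/q^2$. So Lemma~\ref{lem:condexp} finds $g$ with
\begin{equation}\label{eq:classes}
 \sum_{v\text{ light}}\sum_c\deg_c(v)^2\le2n\Lambda^2K^2/q^2 .
\end{equation}

\emph{Algorithm.} Group the edges by the pair of classes that they join, and cut each group into
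pieces of at most $n$ edges. This gives at most $q^4+\Lambda=O(\Lambda)$ pieces, each on at most
$4n/q^2$ vertices. Compress them. The resulting graph $G'$ has $O(mK^3/q^2)=O(m/q)$ edges. In
$G'$, the weight from $v$ to class $c$ is at most $\deg_c(v)$.

The plane has $q+1$ directions, each consisting of $q$ parallel lines. We process all directions
at once, which takes $O(m)$ memory. A direction partitions the edges of $G'$ into \emph{blocks},
one for each unordered pair of its lines, possibly equal. A block has at most $N=4n/q$ vertices
and at most $m\le NK^{25}$ edges. We orient each block by Lemma~\ref{lem:few}. This yields one
orientation $x'$ of $G'$ for each direction.

We show below that some direction satisfies $\exc_\rho(x')\le C_1\rho n/K$, for an absolute
constant $C_1$. The algorithm takes the least integer $t\ge\Lambda$ for which some direction
satisfies $\exc_t(x')\le C_1tn/K$. Thus $t\le\rho$. It lifts that orientation to $G$, which adds
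$O(m/K)=O(tn/K)$ to the excess.

\emph{Analysis.} By Lemmas~\ref{lem:balanced} and~\ref{lem:lift}, $G'$ has an orientation with
$\exc_\rho=O(m/K)$. Drop $O(m/K)$ units of weight from it so that all loads are at most $\rho$.
Let $z_v(c)\le\deg_c(v)$ be the remaining weight that $v$ owns on edges to class $c$, and let
$Z_v=\sum_cz_v(c)\le\rho$. For a line $\mathcal L$, write
$z_v(\mathcal L)=\sum_{c\in\mathcal L}z_v(c)$.

Each point lies on $q+1$ lines, and two points lie on exactly one common line. Summing over the
lines of all directions therefore gives
\[
 \sum_{\mathcal L}\big(z_v(\mathcal L)-Z_v/q\big)^2=q\sum_cz_v(c)^2-Z_v^2/q\le q\sum_c\deg_c(v)^2 .
\]
By~\eqref{eq:classes}, averaging, and the Cauchy--Schwarz inequality, the $q$ lines of some
direction satisfy
\[
 \sum_{v\text{ light}}\sum_{\mathcal L}\big|z_v(\mathcal L)-Z_v/q\big|
 \le\sqrt{nq\cdot2n\Lambda^2K^2/q^2}=O(m/K).
\]
Fix this direction, and let $\tau=\lceil\rho/q\rceil$. Restrict the above orientation to each
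block $B$. The dropped weight and the light vertices contribute $O(m/K)$ to the total excess
over $\tau$. Every other vertex contributes at most $\rho$. Since $m\le\rho n$, we get
$\sum_B\Phi_B(\tau)=O(\rho n/K)$.

Every vertex lies in $q$ blocks, so Lemma~\ref{lem:few} gives $\exc_{q\tau}(x')=O(\rho n/K)$.
Finally, $q\tau\le\rho+q$ and $q\le\rho/K$, so $\exc_\rho(x')=O(\rho n/K)$.
\end{proof}

\subsection{Blending Two Orientations}

\begin{lemma}\label{lem:blend}
Let $L\ge2$ be a constant integer. Let $x$ be an orientation of a subgraph $H$ of $G$, let
$1\le t\le\rho$, and put $F=\exc_t(x)$. In $O(1)$ rounds, one can find a vertex set $U$ with
$|U|=O_L(F/t)$ and $e_H(U)=O_L(F)$ that has the following property. From any orientation of
$H[U]$ with maximum load at most $D$, where $D\ge\rho$, one can compute in $O(1)$ rounds an
orientation of $H$ with maximum load at most $(1+5/L)D$.
\end{lemma}

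\begin{proof}
Let $U_0=\{v:x(v)>(1+1/L)t\}$, so that $x(U_0)\le(L+1)F$. Obtain $U_{i+1}$ from $U_i$ by adding
every vertex with at least $t/L$ in-neighbors in $U_i$. This adds at most $Lx(U_i)/t$ vertices,
each of load at most $2t$. Hence $x(U_{i+1})\le(2L+1)x(U_i)$. For $U=U_L$, we obtain
$e_H(U)\le x(U)=O_L(F)$ and $|U|=O_L(F/t)$.

Let $i(v)$ be the least $i$ with $v\in U_i$, and let $i(v)=L+1$ for $v\notin U$. Put
$p(v)=(1-i(v)/L)^+$. Given the orientation $y$ of $H[U]$, we distribute each arc $u\to v$ of $x$
fractionally.
\begin{itemize}
\item If $i(v)\ge i(u)+2$, give the edge to $v$. Since $v\notin U_{i(v)-1}$, the vertex $v$
receives fewer than $t/L$ edges in this way.
\item Otherwise, give a fraction $1-p(u)$ to $u$, and a fraction $p(u)$ to the owner of the edge
under $y$. If $p(u)>0$, both endpoints lie in $U$, so this is well defined. In this case we have
$p(u)\le p(v)+1/L$.
\end{itemize}
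Recall that $p=1$ on $U_0$, and that $x(v)\le(1+1/L)D$ outside $U_0$. So the fractional load of
$v$ is at most
\[
 t/L+(1-p(v))\,x(v)+(p(v)+1/L)\,D\le(1+3/L)D .
\]

It remains to round. If $H$ has at most $Ln$ edges, one machine orients it optimally instead.
Otherwise, split the edges into at most $2|E(H)|/(Ln)\le2\rho/L$ pieces of at most $Ln$ edges.
On each piece, apply Lemma~\ref{lem:balanced} with $\tau=0$, and with the fractional loads on
that piece, rounded up, as offsets. The maximum in that lemma is zero. So each piece adds at most
one to the load of any vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Choose $L$ with $(1+5/L)^{401}\le1+\eps$. Lemmas~\ref{lem:bulk} and~\ref{lem:blend} reduce the
problem to an induced subgraph $G_1$ with $O_L(n/K)\le n/\sqrt K$ vertices.

Suppose that $G_j$ has $m_j>n$ edges. Apply Lemma~\ref{lem:few} to it, with $N=n/\sqrt K$,
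$R=205$, and $K^{1/10}$ in place of $K$. The resulting orientation satisfies
$\exc_\rho\le C_2m_j/K^{1/10}$, for an absolute constant $C_2$. Let $t\le\rho$ be the least
positive integer for which $\exc_t$ obeys this bound. Lemma~\ref{lem:blend} then reduces the
problem to an induced subgraph $G_{j+1}$ of $G_j$ with at most $m_j/K^{1/20}$ edges.

Since $m=nK^{20}$, some $G_j$ with $j\le401$ has at most $n$ edges. One machine orients it with
maximum load at most $\rho$. Undoing the at most $401$ reductions gives maximum load at most
$(1+\eps)\rho$.
\end{proof}

\section{Deterministic Arb-Coloring with Linear Global Memory}\label{sec:color}

We now turn an orientation into a coloring. Every subgraph of an oriented graph has a vertex
whose indegree is at most its outdegree. This gives the following \emph{greedy rule}: if every
vertex has more than twice as many available colors as out-neighbors, then greedy coloring in a
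suitable order succeeds.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $L\ge\max\{8,40/\eps\}$ be a power of two, and put $\theta=1/L$. By
Theorem~\ref{thm:orient}, we can compute an orientation of maximum outdegree
$d\le(1+\theta)\lambda$. If $d$ is below a sufficiently large constant, one machine colors the
whole graph with at most $2\lambda$ colors.

Otherwise, let $k=\lceil2(1+8\theta)d\rceil$. Then
$k\le2(1+10\theta)\lambda+1\le(2+\eps)\lambda$. Truncate each palette $\pal(v)$ to $k$ colors.
If no palettes are given, use $\pal(v)=[k]$, stored implicitly.

\paragraph{Hashing into Bins}
Let $\ell\in[\sqrt d,2\sqrt d)$ be a power of two. Since $d$ is large, $L$ divides $\ell$. Use an
$s$-wise independent hash function, with $s=4L+12$, to give each vertex and each color a
\emph{bin} $b(\cdot)\in[\ell]$ and a flag in $[L]$. A color is \emph{spare} if its flag is at
most $3$. A vertex $v$ is \emph{good} if the following conditions hold, and \emph{bad} otherwise.
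\begin{enumerate}
\item Each bin contains at most $(1+\theta)d/\ell$ out-neighbors of $v$.
\item Each bin contains more than $2(1+\theta)d/\ell$ non-spare colors of $\pal(v)$.
\item The palette $\pal(v)$ contains more than $5\theta d$ spare colors.
\end{enumerate}
The three expectations are at most $d/\ell$, at least $2(1+2\theta)d/\ell$, and at least
$6\theta d$, respectively. By Lemma~\ref{lem:tail}, a vertex is bad with probability
$O(\ell d^{-s/4})=O(d^{-L-2})$. Similarly, some bin has more than $2n/\ell$ vertices with
probability $O(n^{-L-2})$.

Let $\omega(u)$ be the number of directed walks of length at most $L$ that end in $u$. These
numbers are computed in $O(L)$ rounds, and their sum is at most $(L+1)d^Ln$. Define the cost of a
hash function as $\sum_{u\text{ bad}}\omega(u)$, plus $n$ if some bin has more than $2n/\ell$
vertices. Its expectation is $O(n/d^2)\le n/d$. By Lemma~\ref{lem:condexp}, we find a hash
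function of cost at most $n/d$. Then no bin is too large, and at most $n/d$ vertices can reach a
bad vertex along at most $L$ arcs.

\paragraph{Deferring Vertices}
A bad vertex may have very many in-neighbors, so it cannot simply be colored last. We defer its
in-neighbors as well, and a shrinking fraction of the vertices farther away.

Let the \emph{level} $j(v)$ be the directed distance from $v$ to the set of bad vertices, capped
at $L+1$. Define
\[
 \pi_0=\ell,\qquad \pi_j=\big(\ell-(j-1)\theta\ell\big)^+\ \text{ for }j\ge1,
 \qquad Z=\{v:b(v)\le\pi_{j(v)}\}.
\]
The set $Z$ contains all bad vertices. Since $\pi_{L+1}=0$, we have $|Z|\le n/d$.

\paragraph{Coloring the Bins}
The vertices of bin $i$ outside $Z$ are colored with the non-spare colors of bin $i$. They are
all good, so conditions~1 and~2 and the greedy rule apply. Each such instance has at most
$2n/\ell$ vertices and $O(nd/\ell^2)=O(n)$ edges. Its lists can be truncated to $O(d/\ell)$
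colors each, or stay implicit. So each instance is solved on one machine. Different bins use
disjoint sets of colors, hence the result is proper on $V\setminus Z$.

\paragraph{Coloring the Deferred Vertices}
Let $v\in Z$ have level $j$. Let $Q(v)$ consist of the colors of $\pal(v)$ that are spare or lie
in a bin at most $\pi_{j+1}$. An in-neighbor $u\notin Z$ has $j(u)\le j+1$, and so
$b(u)>\pi_{j(u)}\ge\pi_{j+1}$. Therefore no colored in-neighbor uses a color of $Q(v)$.

Let $a$ be the number of out-neighbors of $v$ in $Z$. Let $a'$ be the number of colored
out-neighbors whose color lies in $Q(v)$. We claim that $|Q(v)|>2(a+a')$.

If $j=0$, then $Q(v)=\pal(v)$, because $\pi_1=\ell$. The claim follows from $k>2d$.

If $j\ge1$, then $v$ is good. Every out-neighbor has level at least $j-1$, so those counted by
$a$ lie in bins at most $\pi_{j-1}$. Those counted by $a'$ lie in bins at most
$\pi_{j+1}\le\pi_{j-1}$. Using $\pi_{j-1}\le\pi_{j+1}+2\theta\ell$ and conditions~1--3, we get
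\[
 2(a+a')\le\frac{2(1+\theta)d}{\ell}\,\pi_{j-1}
 \le\frac{2(1+\theta)d}{\ell}\,\pi_{j+1}+4\theta(1+\theta)d<|Q(v)| .
\]

Thus $v$ has more than $2a$ colors that no colored neighbor uses. The graph $G[Z]$ has at most
$d|Z|\le n$ edges, and its lists have total size at most $k|Z|=O(n)$. One machine collects this
instance and colors it by the greedy rule.

All steps take $O(1)$ rounds and use global memory linear in the input size. Since palettes are
truncated to $O(n)$ colors, $O(n)$ machines suffice. So the algorithm also runs in
\congested~\cite{Len13}.
\end{proof}

\end{document}
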